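\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{Separating the Wheat from the Chaff with a Weighted Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orner and Onuchic (2026) study a judge who must tell an expert from a quack
using their cheap talk and a noisy signal of her own. They show that her best
equilibrium has a truthful expert, a quack who imitates the prior, and a
selection rule that favors extreme messages. I give a short, self-contained
proof of this theorem. If both messages are consistent with her signal $s$, let
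the judge select the higher one with probability
$(1+\mathbf E[\omega\mid s])/2$, where $\omega$ is the state. One
differentiation shows that the quack is then indifferent among all messages, at
every noise level. Reflecting the signal turns this rule into a continuum of
explicit rules that strictly favor the more extreme message.
\end{abstract}

\section{Introduction}

This paper revisits the reputational cheap-talk game of H\"orner and Onuchic
(2026), henceforth HO. Two speakers compete for the approval of a judge. One of
them knows the state and the other knows nothing. The judge has a rough idea of
the state, which is sometimes enough to expose a false report. When it is not,
she faces a tie. How should she break it?

A fair coin would drive the quack toward moderate messages, which are exposed
less often. HO's main result, their Theorem 1, is that the judge can cancel
this incentive exactly by favoring extreme messages. The expert is then willing
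to tell the truth, and no mechanism does better for the judge.

The hard part is to find the tie-breaking rule. HO look for one that depends
only on the larger of the two messages in absolute value, and this leads to an
integral equation. They solve it on an outer interval by a convolution series,
bound the series by a comparison function, derive a second formula on an inner
interval, and match the two pieces. A second rule, needed for the theorem's
claim that different rules work, is constructed in an online appendix.

The proof given here rests on a different rule. The judge tosses a coin whose
bias is the mean of the state given her signal, and the toss decides between
the \emph{higher} and the \emph{lower} message. Under this rule the derivative
of the quack's payoff has the form $A-B+(B-A)$, so there is no equation to
solve, and no need to distinguish central from outer messages or small from
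large noise. The preference for extreme messages, and the multiplicity of
rules, both follow from one reflection. The remaining steps take a paragraph
each.

Section \ref{sec:model} sets up the game, states the theorem, and derives it
from three lemmas and a proposition. These are proved in Appendix
\ref{sec:proofs}, which uses only calculus and no result of HO.

\subsection{Related Literature}

The model, the theorem, and the division of its proof into three steps are due
to HO. My contribution is the rules in Lemmas \ref{lem:coin} and
\ref{lem:reflect} and their verification. The other two steps are direct
versions of HO's ideas. Lemma \ref{lem:expert} formalizes their remark
(Section 2.1.2) that a lie can only cost the expert chances of winning a
tie.\footnote{In the paper itself, HO derive the expert's incentives from a
general argument about saddle points. They also report a direct proof in Online
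Appendix OA.2. I have not seen their online appendix, and the proof of Lemma
\ref{lem:expert} may be close to the one given there.} Proposition
\ref{pr:bound} uses their observation that a quack can always pose as an
expert. I apply it to the equilibrium strategies themselves, which avoids the
revelation principle and the value of an auxiliary zero-sum game. The
inequality that results is Le Cam's bound on the errors of a test between two
hypotheses (see Tsybakov, 2009, Chapter 2). HO's Theorem 2 offers another route
to a supporting rule, through a minimax theorem and a limit of capped games,
but it does not exhibit the rule.

The pull toward the receiver's prior that the judge must offset is studied by
Ottaviani and S\o rensen (2006). Treating a tie-breaking rule as part of the
equilibrium is the approach of Simon and Zame (1990). Kattwinkel, Niemeyer,
Preusser, and Winter (2022) connect mechanisms for two opposed agents to
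zero-sum games, and show that incentive compatibility makes each agent
indifferent among almost all reports. Al-Najjar and Weinstein (2008) and
Feinberg and Stewart (2008) compare informed and uninformed forecasters when
the tester observes a sequence of outcomes.

\section{Benchmark Environment}\label{sec:model}

The state $\omega$ is uniform on $[-1,1]$. Of two speakers, $i=1,2$, one is an
expert, who observes $\omega$, and the other is a quack, who does not. The two
assignments of roles are equally likely and independent of the state. The
speakers know the assignment and the judge does not. The judge privately
observes $s=\omega+\varepsilon$, where $\varepsilon$ is independent noise,
uniform on $[-e,e]$, and $e\in(0,1]$. (HO write $\bar\varepsilon$ for $e$.)

The speakers simultaneously send messages in $[-1,1]$, and the judge then
selects exactly one speaker. A speaker earns $1$ if he is selected, the judge
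earns $1$ if she selects the expert, and payoffs are otherwise $0$. Equilibrium
means perfect Bayesian equilibrium.

\paragraph{Consistency and Ties.} Given a signal $s\in[-1-e,1+e]$, the state is
uniform on
\[
I(s)=[l(s),r(s)],\qquad l(s)=\max\{-1,s-e\},\qquad r(s)=\min\{1,s+e\}.
\]
Its conditional mean is $\mu(s)=(l(s)+r(s))/2$. A message is \emph{consistent}
if it lies in $I(s)$. A \emph{tie} is a triple $(m,x,s)$ in which both messages
$m$ and $x$ are consistent, and $T$ is the set of ties. The length of $I(s)$ is
$2e$ for $|s|\le1-e$ and falls linearly to zero at $|s|=1+e$. Hence
\begin{equation}\label{eq:vol}
\vol(T)=8e^2(1-e)+2\int_0^{2e}y^2\de y=16ev,
\qquad\text{where}\quad v:=\frac e2-\frac{e^2}{6}.
\end{equation}
A selection rule \emph{rewards extreme messages} if, at every tie with
$|m|>|x|$, it selects the sender of $m$ with probability strictly above $1/2$.

\paragraph{Other Mechanisms.} A \emph{communication mechanism} is any extensive
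form that ends with the selection of exactly one speaker, with payoffs as
above. It may have several rounds, a mediator, or announcements by the judge,
and the judge may be committed to her strategy. Talk remains cheap: the
mechanism can use $s$, but the speakers' roles and the state otherwise affect
play only through the moves they choose, and the same moves are open to a
speaker in either role and in every state. As in HO, there are no transfers and
no abstention.

\subsection{Main Result}

The following is HO's Theorem 1, with the payoff and the multiplicity of rules
made explicit.

\begin{theorem}\label{thm:main}
Let $e\in(0,1]$.
\begin{enumerate}
\item[(i)] The game has an equilibrium in which the expert reports $\omega$ and
the quack draws his message uniformly from $[-1,1]$.
\item[(ii)] This equilibrium gives the judge $1-v$. No equilibrium of this or
any other communication mechanism gives her more.
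\item[(iii)] A continuum of selection rules, each of which rewards extreme
messages, support these strategies in equilibrium. Under each of them, the
truth is the expert's only best reply in every state.
\end{enumerate}
\end{theorem}

I first make the quack indifferent, then check the expert's incentives, and
finally bound the judge's payoff.

\subsubsection{Making the Quack Indifferent}

Let the speakers behave as in part (i). If speaker $i$ is the expert, the
judge's observation $(m_1,m_2,s)$ has density $\mathbf 1\{m_i\in I(s)\}/(8e)$.
So if exactly one message is consistent, its sender is the expert, and at a tie
each speaker is the expert with probability $1/2$. Two inconsistent messages
are off path, and I assign belief $1/2$ there too.

Every rule of the following form is therefore optimal for the judge. If exactly
one message is consistent, she selects its sender. If neither is, she tosses a
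fair coin. At a tie, she selects the sender of $m$ over the sender of $x$ with
probability
\begin{equation}\label{eq:q}
q(m,x,s)=\frac{1+b(m,x,s)\sgn(m-x)}{2}.
\end{equation}
Here $\sgn(0)=0$, and the \emph{bias} $b:T\to[-1,1]$ is measurable and
symmetric in $m$ and $x$, so that $q(m,x,s)+q(x,m,s)=1$.

The quack faces a truthful opponent, so he can win only at a tie. The pair
$(\omega,s)$ has density $1/(4e)$ on $\{\omega\in I(s)\}$. His payoff from
message $m$ is thus
\begin{equation}\label{eq:Q}
Q(m)=\int w(m,s)\de s,\qquad
w(m,s):=\frac1{4e}\int_{I(s)}q(m,x,s)\de x\quad\text{if }|s-m|\le e,
\end{equation}
with $w(m,s):=0$ for all other $s$.

\paragraph{The Weighted Coin.} The key step is to take the judge's estimate of
the state as the bias.

\begin{lemma}\label{lem:coin}
If $b(m,x,s)=\mu(s)$, then $Q(m)=v$ for every $m\in[-1,1]$.
\end{lemma}

To see where the rule comes from, take $|m|\le1-2e$, so that $\mu(s)=s$ at all
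relevant signals. Writing $s=m+y$,
\[
Q(m)=\frac1{4e}\int_{-e}^{e}\bigl(e-(m+y)y\bigr)\de y=v,
\]
because the only term containing $m$ is odd in $y$. The lemma says that using
$\mu(s)$ in place of $s$ is exactly the correction needed near the ends of the
state space.

\paragraph{Reflecting the Signal.} This coin favors the higher message when
$s>0$, and the higher message need not be the more extreme one. But the quack
cares only about the average bias over the signals at which two given messages
tie. These signals form an interval centered at $(m+x)/2$, and the judge is
free to redistribute the bias within it. Let $s^*=m+x-s$ be the reflection of
$s$ in that interval, and for $\lambda\in[0,1]$ put
\begin{equation}\label{eq:family}
\beta=\frac{\mu(s)+\mu(s^*)}{2},\qquad
b_\lambda=\beta\,\bigl\{1+\lambda(1-|\beta|)\sgn(s-s^*)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:reflect}
Each $b_\lambda$ is a bias. Its rule rewards extreme messages, gives
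$Q\equiv v$, and has $q>0$ at every tie with $|s|<1+e$. Any two of these rules
differ at almost every tie.
\end{lemma}

The simplest member is $b_0=\beta$. It selects the more extreme message with
probability $(1+|\beta|)/2$, which increases with the magnitude of that
message. When $s$ and $s^*$ lie in $[-(1-e),1-e]$, this probability is
$1/2+|m+x|/4$. When $e=1$, it is $1/2+|m+x|/8$ at every tie.

\subsubsection{The Expert's Incentives}

\begin{lemma}\label{lem:expert}
Let the quack's message be uniform, and let the judge use a bias for which $Q$
is constant. Then reporting $\omega$ is optimal for the expert in every state
$\omega$. It is uniquely optimal if $q>0$ at every tie with $|s|<1+e$.
\end{lemma}

Both speakers face an opponent whose message is uniform, so the same function
$w$ measures their gains from ties. A truthful expert collects the whole
integral $Q(\omega)$. An expert who reports $m$ collects only the part of
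$Q(m)$ that comes from signals within $e$ of $\omega$.

\subsubsection{The Judge's Best Payoff}

\begin{proposition}\label{pr:bound}
In every equilibrium of every communication mechanism, the judge selects the
quack with probability at least $v$.
\end{proposition}

A quack can invent a state and act as an expert would in that state. If the
invented state and the true one are both consistent with the signal, nothing in
the play of the mechanism reveals which is which.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the speakers behave as in part (i), and let the judge use $b_\lambda$ for
any $\lambda\in[0,1]$. Her rule is optimal, as noted before \eqref{eq:q}. By
Lemma \ref{lem:reflect}, every message gives the quack $v$, so his strategy is
optimal. By Lemmas \ref{lem:reflect} and \ref{lem:expert}, the truth is the
expert's unique best reply. This proves (i), and letting $\lambda$ vary proves
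(iii). The judge errs exactly when the quack is selected, so she earns $1-v$.
Proposition \ref{pr:bound} then gives (ii).
\end{proof}

\section{Concluding Remarks}

The judge needs her signal only to test consistency, as in HO's rule. Averaging
$\beta$ over the signals at which $m$ and $x$ tie gives a bias that depends on
the messages alone, still has the sign of $m+x$, and leaves $Q$ unchanged.

The rules above differ from HO's ``max'' and ``min'' rules, and I do not
reprove their uniqueness results for those two classes, which are not part of
the theorem. Nor do I treat their extensions to other priors and to ordered
expertise. The proof of Lemma \ref{lem:coin} uses the fact that the prior
distribution function is affine on its support. It would be interesting to know
whether an equally simple rule supports HO's equilibrium for log-concave
priors, where the quack may avoid the most extreme messages.

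\section*{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{0.5em}

\textbf{Al-Najjar, N. I., and J. Weinstein} (2008). ``Comparative Testing of
Experts,'' \textit{Econometrica}, \textbf{76}, 541--559.

\textbf{Feinberg, Y., and C. Stewart} (2008). ``Testing Multiple Forecasters,''
\textit{Econometrica}, \textbf{76}, 561--582.

\textbf{H\"orner, J., and P. Onuchic} (2026). ``Separating the Wheat from the
Chaff,'' arXiv:2601.00653, version dated November 2026.

\textbf{Kattwinkel, D., A. Niemeyer, J. Preusser, and A. Winter} (2022).
``Eliciting Information from Opposing Factions,'' arXiv:2205.10910. First
circulated as ``Mechanisms without Transfers for Fully Biased Agents.''

\textbf{Ottaviani, M., and P. S\o rensen} (2006). ``Reputational Cheap Talk,''
\textit{RAND Journal of Economics}, \textbf{37}, 155--175.

\textbf{Simon, L. K., and W. R. Zame} (1990). ``Discontinuous Games and
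Endogenous Sharing Rules,'' \textit{Econometrica}, \textbf{58}, 861--872.

\textbf{Tsybakov, A. B.} (2009). \textit{Introduction to Nonparametric
Estimation}. Springer.

\endgroup

\appendix
\section{Benchmark Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:coin}}

Let $p(s)=(1+\mu(s))/2$. Message $m$ beats a lower consistent message with
probability $p(s)$, and a higher one with probability $1-p(s)$. Suppressing the
argument $s$ of $p$, $l$ and $r$,
\begin{equation}\label{eq:leibniz}
4e\,Q(m)=\int_{m-e}^{m+e}\bigl\{p\,(m-l)+(1-p)(r-m)\bigr\}\de s.
\end{equation}
Let $G$ be the prior distribution function: $G(y)=(1+y)/2$ on $[-1,1]$, $G=0$
below $-1$, and $G=1$ above $1$. Then $p=G(\mu)$, and since $G$ is affine on
$[l,r]$,
\begin{equation}\label{eq:trapezoid}
p\,(r-l)=\int_l^rG,\qquad 2p=G(l)+G(r)=G(s-e)+G(s+e).
\end{equation}
Put
\[
A=\int_m^{m+2e}(1-G),\qquad B=\int_{m-2e}^{m}G.
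\]
The integrand in \eqref{eq:leibniz} is affine in $m$, with coefficients
continuous in $s$, so Leibniz's rule applies. By \eqref{eq:trapezoid}, its
three terms are as follows.
\begin{itemize}
\item At $s=m+e$ we have $l=m$ and $r=\min\{1,m+2e\}$. The integrand is
$(1-p)(r-l)=\int_l^r(1-G)=A$, since $1-G$ vanishes above $1$.
\item At $s=m-e$ we have $r=m$ and $l=\max\{-1,m-2e\}$. The integrand is
$p\,(r-l)=\int_l^rG=B$, since $G$ vanishes below $-1$.
\item The derivative of the integrand in $m$ is
$2p-1=G(s-e)-\{1-G(s+e)\}$. Its integral over $[m-e,m+e]$ is $B-A$.
\end{itemize}
Hence
\[
4e\,Q'(m)=A-B+(B-A)=0,
\]
and $Q$ is constant on $[-1,1]$. Finally, $q(m,x,s)+q(x,m,s)=1$ and
\eqref{eq:vol} give
\[
\int_{-1}^1Q(m)\de m=\frac1{4e}\int_Tq=\frac{\vol(T)}{8e}=2v,
\]
so the constant is $v$.\qed

\subsection{Proof of Lemma \ref{lem:reflect}}

Fix $m$ and $x$. The signals at which they tie form the interval
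$[\max\{m,x\}-e,\,\min\{m,x\}+e]$, and $s\mapsto s^*$ reflects this interval
onto itself. The reflection preserves $\beta$ and reverses $\sgn(s-s^*)$, so
$b_\lambda$, $\beta$ and $\mu$ have the same integral over the interval. By
\eqref{eq:q} and \eqref{eq:Q}, $Q$ depends on the bias only through these
integrals. Lemma \ref{lem:coin} therefore gives $Q\equiv v$.

The function $\mu$ is odd and increases strictly from $-1$ to $1$, because $r$
increases strictly for $s\le0$ and $l$ does for $s\ge0$. Thus
$2\beta=\mu(s)-\mu(-s^*)$ has the sign of $s+s^*=m+x$. Also $|\beta|\le1$, with
strict inequality if $|s|<1+e$. The factor in braces in \eqref{eq:family} lies
between $|\beta|$ and $2-|\beta|$, so
\[
\sgn b_\lambda=\sgn(m+x),\qquad |b_\lambda|\le1-(1-|\beta|)^2.
\]
As $b_\lambda$ is symmetric in $m$ and $x$, the inequality shows that it is a
bias, and that $q>0$ when $|s|<1+e$. The equality shows that $q-1/2$ has the
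sign of $(m+x)(m-x)=m^2-x^2$, so the rule rewards extreme messages. At almost
every tie, $m\ne x$, $0<|\beta|<1$ and $s\ne s^*$, and then $q$ is strictly
monotone in $\lambda$.\qed

\subsection{Proof of Lemma \ref{lem:expert}}

Given $\omega$, the quack's message $x$ and the signal $s$ have density
$1/(4e)$ on $[-1,1]\times[\omega-e,\omega+e]$. Let $c$ be the probability that
$x$ is inconsistent. It does not depend on the expert's report. If $x$ is
consistent, the expert can win only at a tie. His payoff from reporting $m$ is
therefore at most
\[
c+\int_{\omega-e}^{\omega+e}w(m,s)\de s\;\le\;c+Q(m)\;=\;c+Q(\omega).
\]
The report $m=\omega$ attains this bound: it is always consistent, so it wins
whenever $x$ is not, and $w(\omega,\cdot)$ vanishes outside
$[\omega-e,\omega+e]$. If $m\ne\omega$, the set
$[m-e,m+e]\setminus[\omega-e,\omega+e]$ has positive length. Under the
positivity condition, $w(m,\cdot)>0$ almost everywhere on this set, and the
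displayed inequality is strict.\qed

\subsection{Proof of Proposition \ref{pr:bound}}

Fix a mechanism and an equilibrium. Let $u_i$ be speaker $i$'s payoff when he
is the quack, so that the judge errs with probability $(u_1+u_2)/2$. Let
$\sigma_i(x)$ be the complete, possibly random, plan of play that he follows
when he is the expert and the state is $x$.\footnote{If a plan is unspecified
at histories that cannot occur in state $x$, complete it in any fixed way.}
Let $\pi_i(x_1,x_2,s)$ be the probability that $i$ is selected when the
speakers follow $\sigma_1(x_1)$ and $\sigma_2(x_2)$ and the judge follows her
equilibrium strategy with signal $s$. Then $\pi_1+\pi_2=1$.

As the quack, speaker $i$ can draw $x_i$ uniformly from $[-1,1]$ and follow
$\sigma_i(x_i)$. His opponent $j$ is the expert and follows $\sigma_j(x_j)$
with $x_j=\omega$. The triple $(x_1,x_2,s)$ then has density
$\mathbf 1\{x_j\in I(s)\}/(8e)$, which equals $1/(8e)$ on $T$. This deviation
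is not profitable, so $u_i\ge\frac1{8e}\int_T\pi_i$. Adding over $i$ and using
\eqref{eq:vol},
\[
\frac{u_1+u_2}{2}\;\ge\;\frac1{16e}\int_T(\pi_1+\pi_2)
\;=\;\frac{\vol(T)}{16e}\;=\;v.
\]
This is the required bound.\qed

\end{document}
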